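\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\bbC{{\mathbb C}}
\newcommand\bbF{{\mathbb F}}
\newcommand\bbP{{\mathbb P}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
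\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{FIBRE BUNDLES AS AMPLE DIVISORS AND A CHARACTERIZATION OF CONES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a projective manifold which is a fibre bundle with reductive structure group, with arbitrary base and fibre. Leaving aside two rational surfaces, we classify the normal projective varieties containing $A$ as an ample Cartier divisor: they are cones or contractions of projective bundles, and the second case occurs only if $A$ is itself a projective bundle. The proof rests on a vanishing theorem for the relative tangent bundle, which also leads to a characterization of cones by $\bbC^*$-actions.
\end{abstract}

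\maketitle
\tableofcontents

\section{Introduction}

A manifold with a smooth fibration is rarely an ample divisor. This was discovered by Sommese, who proved among other things the following result.

\begin{thmA}\cite{Som76}
A product of two projective manifolds, each of dimension at least two, is not an ample divisor in any projective manifold.
\end{thmA}

Twisted products are harder to treat. Even for projective bundles, the classification conjectured by Beltrametti and Sommese \cite[Conjecture 5.5.1]{BS95} needed the work of many authors (see \cite{BI09}). It was completed by Litt \cite{Lit17} and Liu \cite{Liu19}.

\begin{thmB}\cite[Theorem 1.3]{Liu19}
Let $A$ be an ample divisor in a projective manifold $X$ of dimension $n\geq 3$, and let $p\colon A\to B$ be a $\bbP^r$-bundle with $r>0$ and $\dim B>0$. Then either $A$ is a quadric surface in $\bbP^3$ or a hyperplane section of $Q^3$, or $X=\bbP(\cV)$ for an ample vector bundle $\cV$ on a manifold $S$ and $A\in|\cO_{\bbP(\cV)}(1)|$. In the last case $p$ is the projection to $S$, or else $S=\bbP^1$ and $p$ is the second projection of $A=\bbP^1\times\bbP^{n-2}$.
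\end{thmB}

Two questions remain. What happens for other fibres? And what happens for singular $X$, where the cone over $A$ is always a solution? B\u adescu studied the second question for projective bundles over curves \cite{Bad82,Bad84}. Fujita gave a cohomological criterion that excludes many manifolds as ample divisors \cite{Fuj82}, and Watanabe settled the case in which $A$ itself is homogeneous and $X$ is smooth \cite{Wat08}.

In this article we answer both questions for all fibre bundles with reductive structure group, which we call \emph{reductive bundles} (Definition \ref{def}). A fibre bundle is automatically reductive if its fibre is homogeneous, or is not uniruled, or has a K\"ahler metric of constant scalar curvature.

Let $\cE$ be an ample vector bundle on a projective manifold $S$, and consider an exact sequence
\begin{equation}\label{ext}
0\to\cO_S\to\cV\to\cE\to 0 .
\end{equation}
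The normal variety $X(\cV)=\Proj\bigoplus_{m\geq0}H^0(S,\Sym^m\cV)$ is a birational contraction of $\bbP(\cV)$, and it contains $\bbP(\cE)$ as an ample Cartier divisor. Our main result says that these varieties and the cones are the only solutions.

\begin{thm}\label{main}
Let $X$ be a normal projective variety of dimension $n$, and let $A\subset X$ be a smooth ample Cartier divisor with normal bundle $L$. Let $p\colon A\to B$ be a reductive bundle, or any smooth fibration in curves. Assume that $A$ is not one of the Hirzebruch surfaces $\bbF_0$, $\bbF_1$. Then one of the following holds.
\begin{enumerate}
\item $X$ is the cone over $(A,L)$.
\item There is a non-split sequence \eqref{ext} such that $(X,A)\cong(X(\cV),\bbP(\cE))$. Moreover, either $p$ is the projection $\bbP(\cE)\to S$, or $S$ is a curve and $p$ is the second projection of $A=S\times\bbP^{n-2}$.
\end{enumerate}
\end{thm}

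For projective bundles, this extends Theorem B to all normal varieties. For smooth $X$, it shows that the assumption on the fibres in Theorem B is essentially a consequence of ampleness.

\begin{cor}\label{smooth}
Let $A$ be a smooth ample divisor in a projective manifold $X$, and suppose that $A$ is a reductive bundle. Then $A$ is a quadric surface in $\bbP^3$ or a hyperplane section of $Q^3$, or $(X,A)\cong(\bbP(\cV),\bbP(\cE))$ for a sequence \eqref{ext} with $\cV$ ample.
\end{cor}

Both statements are false for general fibre bundles (Example \ref{grass}). We do not classify bundles with non-reductive structure group. For smooth fibrations with varying fibres of dimension at least two we obtain only a restriction (Corollary \ref{vary}).

The main step is a version in families of Wahl's theorem \cite{Wah83}, in which $H^0$ is replaced by $H^1$.

\begin{thm}\label{vanishing}
Let $p\colon A\to B$ be a reductive bundle with fibre $F$, and let $L$ be an ample line bundle on $A$. If $H^1(A,T_{A/B}\otimes L^{-1})\neq0$, then $(F,L|_F)$ is isomorphic to $(\bbP^d,\cO(1))$ or $(\bbP^1,\cO(2))$.
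\end{thm}

This cannot be checked fibre by fibre. The fibre may be an ample divisor in many varieties, and the group $H^1(F,T_F\otimes L^{-1})$ may be large. We show instead that these groups form a \emph{negative} vector bundle over every curve in $B$, with a modification when $L|_F$ varies in $\Pic(F)$. Its slopes are the weights of a one-parameter subgroup of the structure group, and the weights are bounded using the invariant curves in $F$.

The same bound gives a variant of the theorems of Mori--Sumihiro \cite{MS78} and Wahl \cite{Wah83} in which the divisor need not be fixed pointwise.

\begin{thm}\label{cone}
Let $X$ be a normal projective variety of dimension at least two, with a $\bbC^*$-action preserving a smooth ample Cartier divisor $A$. Suppose that there is a point $o\in X\setminus A$ with $\lim_{t\to0}t\cdot x=o$ for all $x\in X\setminus A$. Then $X$ is the cone over $(A,N_{A/X})$.
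\end{thm}

\noindent{\bf Convention.}
The ground field is $\bbC$, and manifolds are connected. A \emph{fibration} is a surjective morphism $p\colon A\to B$ of projective manifolds with connected fibres and $0<\dim B<\dim A$. We write $\bbP(\cE)$ for the bundle of one-dimensional quotients of $\cE$, and $\bbF_e=\bbP(\cO_{\bbP^1}\oplus\cO_{\bbP^1}(e))$. The \emph{cone} over a polarized manifold $(A,L)$ is $\Proj R[t]$, where $R=\bigoplus_{m\geq0}H^0(A,L^m)$ and $\deg t=1$. If $P$ is a principal $G$-bundle and $G$ acts on a variety, a vector space or a sheaf $Z$, then $P(Z)$ is the associated bundle or sheaf. The \emph{slopes} of a vector bundle on a curve are those of its Harder--Narasimhan filtration.

\section{Extensions and reductive bundles}

In this section we recall how a variety is recovered from the formal neighbourhood of an ample divisor. The method is classical (cf.~\cite{Fuj82,Bad84}). We give proofs of the statements that we need.

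\subsection{Extensions}
Let $(A,L)$ be a polarized manifold of positive dimension. An \emph{extension} of $(A,L)$ is a normal projective variety $X$ containing $A$ as an ample Cartier divisor, together with an isomorphism $\cO_X(A)|_A\cong L$. Such a variety is smooth along $A$. Let $\widehat X$ be its completion along $A$, and let $\cI\subset\cO_{\widehat X}$ be the ideal of $A$. For the cone, this completion is the completion $\widehat L$ of the total space of $L$ along the zero section.

\begin{lemma}\label{formal}
An isomorphism between the completions of two extensions extends to an isomorphism of the extensions.
\end{lemma}

\begin{proof}
Since $X$ is normal of dimension at least two, $H^i(X,\cO_X(-jA))=0$ for $i\leq1$ and $j\gg0$ \cite[III, Corollary 7.8]{Har77}. Hence $H^0(X,\cO_X(mA))=H^0(\widehat X,\cI^{-m})$ for all $m$, and $X=\Proj\bigoplus_{m\geq0}H^0(\widehat X,\cI^{-m})$.
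\end{proof}

Let $\cD$ be the Atiyah bundle of $L$, which sits in the exact sequence
\[0\to\cO_A\to\cD\to T_A\to0 .\]
For $k\geq0$, the sheaf $\cD\otimes L^{-k}$ is the sheaf of derivations of degree $k$ of the graded algebra
\[\bigoplus_{j\geq0}\cI^j/\cI^{j+1}=\bigoplus_{j\geq0}L^{-j}.\]
We say that a local automorphism $g$ of $\cO_{\widehat X}$ has \emph{level} $k\geq1$ if $(g-1)\cI^j\subset\cI^{j+k}$ for all $j\geq 0$. Then $g-1$ induces a section of $\cD\otimes L^{-k}$, the \emph{leading term} of $g$. Leading terms add under composition.

As $A$ is smooth, over every affine open subset of $A$ there is an isomorphism $\widehat X\cong\widehat L$ inducing the identity on the graded algebra. By taking exponentials, we see that every section of $\cD\otimes L^{-k}$ over such an open set is a leading term. The transition maps between these local isomorphisms have level one, and their leading terms define a class
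\[e(X)\in H^1(A,\cD\otimes L^{-1}).\]
The class of the cone is zero.

\begin{lemma}\label{unique}
Assume that $H^1(A,\cD\otimes L^{-k})=0$ for all $k\geq2$. Then two extensions $X$, $X'$ with $e(X)=e(X')$ are isomorphic.
\end{lemma}

\begin{proof}
On a finite affine cover of $A$, choose isomorphisms $\varphi_i$ between $\widehat X$ and $\widehat X'$ inducing the identity on the graded algebra. Suppose that all $\varphi_i^{-1}\varphi_j$ have level $k$. Their leading terms form a cocycle with values in $\cD\otimes L^{-k}$. It is a coboundary: for $k=1$ because $e(X)=e(X')$, and for $k\geq2$ by assumption. After composing the $\varphi_i$ with suitable automorphisms of level $k$, all $\varphi_i^{-1}\varphi_j$ have level $k+1$. This process converges $\cI$-adically to an isomorphism $\widehat X\cong\widehat X'$. Now apply Lemma \ref{formal}.
\end{proof}

For a smooth fibration $p\colon A\to B$ we denote by $\cD_p$ the kernel of $\cD\to p^*T_B$. Thus we have exact sequences
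\begin{equation}\label{atiyah}
0\to\cD_p\to\cD\to p^*T_B\to0,\qquad 0\to\cO_A\to\cD_p\to T_{A/B}\to0 .
\end{equation}

\begin{example}\label{scroll}
Let $\cE$ be ample of rank at least two, let $(A,L)=(\bbP(\cE),\cO(1))$, and let $p\colon A\to S$ be the projection. The second sequence in \eqref{atiyah} is the relative Euler sequence. So $\cD_p\otimes L^{-1}=p^*\cE^\vee$ and
\[H^1(A,\cD_p\otimes L^{-1})=\Ext^1(\cE,\cO_S).\]
Consider a sequence \eqref{ext}, given by a cocycle $\varepsilon=(\varepsilon_{ij})$ with values in $\cE^\vee$. The divisor $A\subset\bbP(\cV)$ has ample normal bundle $L$. By \cite[III, Theorem 4.2]{Har70}, its large multiples define a birational morphism $\bbP(\cV)\to X(\cV)$ which is an isomorphism near $A$. Hence $X(\cV)$ is an extension of $(A,L)$.

Locally over $S$ we have $\cV=\cO_S\,t\oplus\cE$, which identifies a neighbourhood of $A$ with the total space of $L$. The transition maps are the substitutions $s\mapsto s+\varepsilon_{ij}(s)t$ for $s\in\cE$. Their leading terms are the $\varepsilon_{ij}$. So, up to a sign convention, $e(X(\cV))$ is the image of $\varepsilon$ in $H^1(A,\cD\otimes L^{-1})$.
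\end{example}

\subsection{Reductive bundles}
An algebraic group $H$, not necessarily linear or connected, has a largest connected linear subgroup $H_{\rm lin}$. By Chevalley's theorem, $H/H_{\rm lin}$ is complete.

\begin{defn}\label{def}
A fibration $p\colon A\to B$ is a \emph{reductive bundle} with fibre $F$ if $A=P(F)$, where $P\to B$ is a principal bundle under an algebraic group $H$ acting on $F$, and $H_{\rm lin}$ is reductive.
\end{defn}

\begin{remark}\label{auto}
Let $p$ be a smooth fibration all of whose fibres are isomorphic to $F$. It is analytically locally trivial \cite{FG65}. Fix a polarization of $A$ and identify $F$ with one fibre. The isomorphisms from $F$ to the fibres of $p$ that respect the numerical class of the polarization form a principal bundle, under an algebraic group with identity component $\Aut^0(F)$. So $p$ is a reductive bundle as soon as $\Aut^0(F)_{\rm lin}$ is reductive. This group is trivial if $F$ is not uniruled and semisimple if $F$ is homogeneous. By the Matsushima--Lichnerowicz theorem, it is reductive if $F$ has a K\"ahler metric of constant scalar curvature.
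\end{remark}

Reductivity will be used through the functoriality of the Harder--Narasimhan reduction, in the following form.

\begin{thm}\label{HN}\cite[\S 10]{AB83}
Let $G$ be a connected reductive group and $P$ a principal $G$-bundle on a smooth projective curve. There exist a homomorphism $\lambda\colon\bbC^*\to G$ and an integer $N>0$ with the following property. For every finite-dimensional $G$-module $V$, the slopes of $P(V)$ are the numbers $w/N$, where $w$ runs over the weights of $\lambda$ on $V$.
\end{thm}

\section{Torus actions and weights}

In this section $\bbC^*$ acts on a projective manifold $F$. The first lemma is a standard consequence of the Bia\l ynicki-Birula decomposition. The argument by local cohomology is the one used in \cite{Tel00,Wu03}.

\begin{lemma}\label{BB}
Let $W$ be a linearized vector bundle on $F$ whose weights at all fixed points are at most $w$. Then all weights of $H^i(F,W)$ are at most $w$, for every $i$.
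\end{lemma}

\begin{proof}
By \cite{BB73,BB76}, there is a filtration $\emptyset=F_0\subset\dots\subset F_s=F$ by closed invariant subsets with the following properties. Each $\Sigma=F_j\setminus F_{j-1}$ is smooth and consists of the points whose limit for $t\to0$ lies in one component $Z$ of the fixed locus. The limit map $\rho\colon\Sigma\to Z$ is, locally on $Z$, a product with a representation having positive weights. The normal bundle $N_\Sigma$ has negative weights along $Z$.

The algebra $\rho_*\cO_\Sigma$ has non-positive weights, and its part of weight zero is $\cO_Z$. Let $\cG$ be a linearized vector bundle on $\Sigma$ with weights at most $w$ along $Z$. By the graded Nakayama lemma $\rho_*\cG$ has weights at most $w$, and so does $H^*(\Sigma,\cG)$.

On $F\setminus F_{j-1}$, the only non-zero local cohomology sheaf of $W$ along $\Sigma$ has an increasing exhaustive filtration with quotients
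\[W|_\Sigma\otimes\det N_\Sigma\otimes\Sym^lN_\Sigma,\qquad l\geq0 .\]
These bundles have weights at most $w$ along $Z$. Hence $H^*_\Sigma(F\setminus F_{j-1},W)$ has weights at most $w$. The long exact sequences of local cohomology now give the same bound for $H^*(F\setminus F_j,W)$, by descending induction on $j$.
\end{proof}

Let $L$ be an ample linearized line bundle on $F$. We write $m(x)$ for its weight at a fixed point $x$, and $m_{\min}$ for the least of these weights.

\begin{lemma}\label{weight}
All weights of $T_F\otimes L^{-1}$ at fixed points are at most $-m_{\min}$.
\end{lemma}

\begin{proof}
Let $a$ be a weight of $T_F$ at a fixed point $x$. We must show that $m(x)-a\geq m_{\min}$. This is clear if $a\leq0$, so let $a>0$. The set of points with limit $x$ is equivariantly isomorphic to the positive part of $T_{F,x}$. So it contains an invariant affine line through $x$ on which $\bbC^*$ acts with weight $a$. This line extends to an equivariant morphism $f\colon\bbP^1\to F$. The point $y=f(\infty)$ is fixed, and
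\[m(x)-m(y)=a\cdot\deg f^*L\geq a .\]
Therefore $m(x)-a\geq m(y)\geq m_{\min}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Give $L=N_{A/X}$ its natural linearization, and let $x\in A$ be a fixed point. If $m(x)=0$, then the fixed locus has a component through $x$ that is not contained in $A$, so there are infinitely many fixed points outside $A$. If $m(x)>0$, then $x$ is the limit of a point outside $A$. Both are impossible. After inverting the action, we therefore have $m_{\min}>0$. By Lemmas \ref{BB} and \ref{weight}, applied to $(A,L^k)$, all weights of $H^1(A,\cD\otimes L^{-k})$ are negative for $k\geq1$.

The $\cI$-adic filtration of $T_X(-\log A)$ has quotients $\cD\otimes L^{-k}$. The Euler derivation is an invariant section of $\cD$. The successive obstructions to lifting it to an invariant vector field on $\widehat X$ have weight zero, so they vanish. The resulting derivation acts on $\cI^j/\cI^{j+1}$ as multiplication by $j$. Its eigenspaces give an isomorphism of algebras $\cO_{\widehat X}\cong\prod_{j\geq0}L^{-j}$. Thus $\widehat X\cong\widehat L$, and Lemma \ref{formal} shows that $X$ is the cone.
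\end{proof}

\section{Proof of the vanishing theorem}

We use Wahl's theorem \cite{Wah83}: a polarized manifold $(F,L)$ with $H^0(F,T_F\otimes L^{-1})\neq0$ is $(\bbP^d,\cO(1))$ or $(\bbP^1,\cO(2))$. The next lemma is needed only for irregular fibres.

\begin{lemma}\label{product}
Let $\cW$ and $\cU$ be vector bundles on smooth projective curves $\Gamma$ and $C$, and let $\cN$ be a line bundle on $\Gamma\times C$. If $\cE=(\cW\boxtimes\cU)\otimes\cN$ is ample, then $H^1(\Gamma\times C,\cE^\vee)=0$.
\end{lemma}

\begin{proof}
Let $f_1$, $f_2$ be the classes of the fibres of the projections to $\Gamma$ and $C$. Refine the Harder--Narasimhan filtrations of $\cW$ and $\cU$ to filtrations with stable quotients $\cW_i$ and $\cU_j$. Then $\cE$ is filtered with quotients $\cE_{ij}=(\cW_i\boxtimes\cU_j)\otimes\cN$, and
\[c_1(\cE_{ij})/\operatorname{rk}\cE_{ij}=c_1(\cN)+\mu(\cW_i)f_1+\mu(\cU_j)f_2 .\]
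For the last quotients, which have the least slopes, $\cE_{ij}$ is a quotient of $\cE$ and this class is ample. Hence it is ample for all $i,j$.

By \cite{NS65}, $\cE_{ij}$ has a projectively flat Hermitian metric. After a conformal change, its curvature is a K\"ahler form times the identity. Nakano's vanishing theorem and Serre duality give $H^1(\cE_{ij}^\vee)=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Set $d=\dim F$ and $W=T_{A/B}\otimes L^{-1}$, and assume that $H^1(A,W)\neq0$.

\medskip
\emph{Step 1. Reduction to a curve and a connected reductive group.}
Suppose that $b=\dim B\geq2$, and let $B'\subset B$ be a smooth, sufficiently ample divisor. By Serre duality and Serre vanishing,
\[H^1(A,W(-p^*B'))^\vee=H^0\bigl(B,R^{d+b-1}p_*(\omega_A\otimes W^\vee)\otimes\cO_B(B')\bigr).\]
This is zero because $d+b-1>d$. So $H^1(A,W)$ injects into $H^1(p^{-1}(B'),W)$. By induction we may assume that $B=C$ is a curve.

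We may also make any finite base change of $C$: ampleness is preserved, and pull-back is injective on cohomology because of the trace map. Let $P$ and $H$ be as in Definition \ref{def}, and put $G=H_{\rm lin}$. Since $P/G$ is proper over $C$, it has a section after a finite base change. Thus we may assume that $A=P(F)$ for a principal $G$-bundle $P$.

Identify $F$ with one fibre and put $L_F=L|_F$. After replacing $G$ by a connected finite cover, $L_F$ is $G$-linearized \cite{KKLV89}. The obstruction to lifting $P$ to this cover lies in $H^2(C,K)$, where $K$ is the finite central kernel. It is killed by a base change of degree divisible by $|K|$.

Let $\alpha\colon F\to Y$ be the morphism with connected fibres in the Stein factorization of the Albanese map. The connected linear group $G$ acts trivially on $Y$, so $\alpha$ induces a morphism
\[\pi\colon A\to Y\times C .\]
The line bundle $L\otimes P(L_F)^{-1}$ is algebraically trivial on the fibres of $p$. Pull-back identifies $\Pic^0_{A/C}$ with $\Pic^0(\Alb F)\times C$. Using the Poincar\'e bundle and the seesaw principle, we obtain a line bundle $\cN$ on $Y\times C$ such that
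\begin{equation}\label{L}
L\cong P(L_F)\otimes\pi^*\cN .
\end{equation}

\medskip
\emph{Step 2. The direct images of $W$ are negative along $C$.}
Write the isotypic decompositions
\[R^j\alpha_*(T_F\otimes L_F^{-1})=\bigoplus_V\cW^j_V\otimes V .\]
Here $V$ runs over the finitely many irreducible $G$-modules that occur for some $j$, and the $\cW^j_V$ are coherent sheaves on $Y$. By \eqref{L},
\begin{equation}\label{direct}
R^j\pi_*W=\bigoplus_V\bigl(\cW_V^j\boxtimes P(V)\bigr)\otimes\cN^{-1}.
\end{equation}
For $y\in Y$ let $\cN_y$ be the restriction of $\cN$ to $\{y\}\times C$. Its degree $\delta$ does not depend on $y$. We claim that all slopes of $P(V)\otimes\cN_y^{-1}$ are negative.

Take $\lambda$ and $N$ from Theorem \ref{HN}, and let $\bbC^*$ act on $(F,L_F)$ through $\lambda$. Let $M$ be a sufficiently ample line bundle on $Y$, with trivial linearization. Each $V$ is a submodule of some $H^j(F,T_F\otimes L_F^{-1}\otimes\alpha^*M)$. By Lemmas \ref{BB} and \ref{weight}, its weights are at most $-m_{\min}$. So the slopes of $P(V)\otimes\cN_y^{-1}$ are at most $-m_{\min}/N-\delta$.

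Now choose a fixed point $x$ with $m(x)=m_{\min}$, put $z=\alpha(x)$, and let $F_z$ be the fibre of $\alpha$ over $z$. It is $G$-invariant, and $L$ is ample on $P(F_z)$. Hence for $k\gg0$ the vector bundle
\[p_*\bigl(L^k|_{P(F_z)}\bigr)=P\bigl(H^0(F_z,L_F^k)\bigr)\otimes\cN_z^k\]
is ample, so its slopes are positive. Evaluation at $x$ shows that $km_{\min}$ is a weight of $H^0(F_z,L_F^k)$. Therefore $m_{\min}/N+\delta>0$, which proves the claim.

Let $q\colon Y\times C\to Y$ be the projection. By the claim, $P(V)\otimes\cN^{-1}$ has no sections on any fibre of $q$. So
\[\cR_V=R^1q_*\bigl(P(V)\otimes\cN^{-1}\bigr)\]
is locally free and commutes with base change, and the derived direct image is $\cR_V[-1]$. By \eqref{direct} and the projection formula, $q_*R^j\pi_*W=0$ for all $j$. The Leray spectral sequences of $\pi$ and $q$ then give
\[H^1(A,W)=H^1(Y\times C,\pi_*W)=\bigoplus_VH^0(Y,\cW_V^0\otimes\cR_V).\]
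Thus there are a module $V$ and a non-zero section $s\in H^0(Y,\cW^0_V\otimes\cR_V)$.

If $Y$ is a point, then $H^0(F,T_F\otimes L_F^{-1})\neq0$, and Wahl's theorem finishes the proof. It remains to exclude the case $\dim Y>0$.

\medskip
\emph{Step 3. The case $\dim Y=d$.}
Here $G$ acts trivially on $F$, so $A=F\times C$. Let $\cR$ be the first direct image of $L^{-1}$ on $F$, which is locally free. The differential of the Albanese map is an injection $T_F\to\cO_F^{\oplus g}$. Hence
\[H^1(A,W)=H^0(F,T_F\otimes\cR)\subset H^0(F,\cR)^{\oplus g}=H^1(A,L^{-1})^{\oplus g}.\]
The last group vanishes by Kodaira's theorem, a contradiction.

\medskip
\emph{Step 4. The case $0<\dim Y<d$.}
A general fibre $F_y$ of $\alpha$ has trivial normal bundle and positive dimension. So every section of $T_F\otimes L_F^{-1}$ over $F_y$ is tangent to $F_y$. The sheaf $\alpha_*(T_F\otimes L_F^{-1})$ is torsion-free and non-zero. By Wahl's theorem, $(F_y,L_F)$ is $(\bbP^r,\cO(1))$ or $(\bbP^1,\cO(2))$.

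Let $\Gamma\subset Y$ be a general complete intersection curve, with $\Gamma=Y$ if $Y$ is a curve. Then $F_\Gamma=\alpha^{-1}(\Gamma)$ is a manifold. By the previous paragraph, restriction gives an equivariant map
\[\alpha_*(T_F\otimes L_F^{-1})|_\Gamma\to\alpha_*(T_{F_\Gamma/\Gamma}\otimes L_F^{-1}),\]
which is an isomorphism at the generic point of $\Gamma$. Let $\cW'\otimes V$ be the $V$-isotypic part of the target. The section $s$ induces a non-zero section of $\cW'\otimes\cR_V|_\Gamma$. With $S=\Gamma\times C$, this means that
\begin{equation}\label{nonzero}
H^1\bigl(S,(\cW'\boxtimes P(V))\otimes\cN^{-1}\bigr)\neq0 .
\end{equation}
Put $A_S=P(F_\Gamma)$. The bundle in \eqref{nonzero} is a direct summand of
\[\cS=\pi_*(T_{A_S/S}\otimes L^{-1}).\]
We show that $\cS^\vee$ is ample. Then \eqref{nonzero} contradicts Lemma \ref{product}.

Suppose that $(F_y,L_F)\cong(\bbP^r,\cO(1))$. An equidimensional morphism from a polarized manifold onto a normal variety with this general fibre is a projective bundle \cite[Lemma 2.12]{Fuj87}. We apply this to $F_\Gamma\to\Gamma$. It follows that $(A_S,L)=(\bbP(\cE),\cO(1))$ for an ample vector bundle $\cE$ on $S$, and the relative Euler sequence gives $\cS^\vee=\cE$.

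Suppose that $(F_y,L_F)\cong(\bbP^1,\cO(2))$. Every singular fibre of the ruled surface $F_\Gamma\to\Gamma$ is reducible and has degree two. So it is the reduced union of two $(-1)$-curves of degree one. Put $K=K_{A_S/S}$. Then $T_{A_S/S}=\cO(-K)$. Moreover, $K+L$ is trivial on all fibres, so $K+L=\pi^*Q$ with $Q=\cS^\vee$. As for any conic bundle, $\pi_*(K^2)\equiv-\Delta$, where $\Delta$ is the discriminant. Therefore
\[\pi_*(L^2)=\pi_*\bigl((\pi^*Q-K)^2\bigr)\equiv4Q-\Delta .\]
The divisor $\Delta$ is a sum of fibres of $S\to\Gamma$, so it is nef. Let $M'$ be ample on $S$, and choose $\epsilon>0$ such that $L-\epsilon\pi^*M'$ is ample. Since $\pi$ is flat over $S$, the class
\[\pi_*\bigl((L-\epsilon\pi^*M')^2\bigr)=\pi_*(L^2)-4\epsilon M'\]
is nef. Hence $\pi_*(L^2)$ is ample, and so is $Q$.
\end{proof}

\section{Fibre bundles as ample divisors}

Theorem \ref{vanishing} controls the part of $H^1(A,\cD\otimes L^{-k})$ that comes from the fibres. For the part that comes from the base we follow the idea of Litt \cite{Lit17}, and use the theorem of Liu.

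\begin{thm}\label{liu}\cite[Theorem 1.1]{Liu19}
If the tangent bundle of a projective manifold $B$ has a non-zero ample subsheaf, then $B\cong\bbP^b$, and the subsheaf is isomorphic to $T_{\bbP^b}$ or $\cO(1)^{\oplus r}$.
\end{thm}

\begin{prop}\label{base}
Let $p\colon A\to B$ be a smooth fibration, and let $M$ be an ample line bundle on $A$ with $H^1(A,p^*T_B\otimes M^{-1})\neq0$. Then either $A\cong\bbF_1$, or $p$ is the second projection of $A=C\times\bbP^b$ for some curve $C$.
\end{prop}

\begin{proof}
We have $p_*M^{-1}=0$. If the fibres have dimension at least two, then also $R^1p_*M^{-1}=0$ by Kodaira's theorem. So the fibres are curves, and relative duality gives
\[H^1(A,p^*T_B\otimes M^{-1})=\Hom(\cU,T_B),\qquad\cU=p_*(\omega_{A/B}\otimes M).\]
For a smooth fibration and an ample $M$, the vector bundle $\cU$ is zero or ample \cite{Mou97}. By Theorem \ref{liu}, $B\cong\bbP^b$ and $\cU$ has a quotient $T_{\bbP^b}$ or $\cO(1)^{\oplus r}$.

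Assume that the fibres have positive genus. Since $\bbP^b$ is compact and simply connected, the period map is constant. So all fibres are isomorphic to one curve $C$, and the structure group reduces to $\Aut^0(C)$. In genus at least two this group is trivial. In genus one, $A$ is a projective torsor under $C$. It has finite order, so it comes from $H^1(\bbP^b,C[m])=0$ for some $m$. In both cases $A=C\times\bbP^b$.

Assume that the fibres are rational. As the Brauer group of $\bbP^b$ is zero, $A$ is the projectivization of a vector bundle of rank two. Let $\ell\subset\bbP^b$ be any line, and write $p^{-1}(\ell)\cong\bbF_e$. Let $m$ and $c\geq1$ be the degrees of $M$ on a fibre and on a minimal section of this surface. Then
\[\cU|_\ell\cong\bigoplus_{j=1}^{m-1}\cO(c+je).\]
If $b=1$, this bundle has a quotient $\cO(1)$ or $\cO(2)$. So $c+e\leq2$ and $e\leq1$. If $b\geq2$, it has a quotient $\cO(1)$, so $e=0$ for every line. A vector bundle on $\bbP^b$ that is trivial on all lines is trivial \cite[I, Theorem 3.2.1]{OSS80}. Hence $A=\bbP^1\times\bbP^b$.
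\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $p$ is the second projection of a product $C\times\bbP^b$ with $C$ a curve, we replace it by the first projection, which is a reductive bundle. Since $A$ is neither $\bbF_0$ nor $\bbF_1$, Proposition \ref{base} now gives $H^1(A,p^*T_B\otimes L^{-k})=0$ for all $k\geq1$. By \eqref{atiyah} and Kodaira's theorem,
\[H^1(A,\cD\otimes L^{-k})\cong H^1(A,\cD_p\otimes L^{-k})\subset H^1(A,T_{A/B}\otimes L^{-k}).\]
If $H^1(A,\cD\otimes L^{-k})=0$ for all $k\geq1$, then $X$ is the cone by Lemma \ref{unique}. So assume that this group is non-zero for some $k\geq1$.

If $p$ is a smooth fibration in curves of positive genus, then $\omega_{A/B}$ is nef. So $T_{A/B}\otimes L^{-k}$ is the dual of an ample line bundle, which contradicts Kodaira's theorem. A smooth fibration in rational curves is a reductive bundle. Thus Theorem \ref{vanishing} applies, and $(F,L^k|_F)$ is $(\bbP^1,\cO(2))$ or $(\bbP^d,\cO(1))$.

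In the first case $\cD_p\otimes L^{-k}$ restricts to $\cO(-1)^{\oplus2}$ on every fibre. Then all its cohomology vanishes, a contradiction. So we are in the second case. Hence $k=1$ and $(A,L)=(\bbP(\cE),\cO(1))$ for the ample vector bundle $\cE=p_*L$.

We have shown that $H^1(A,\cD\otimes L^{-k})=0$ for $k\geq2$, and that
\[H^1(A,\cD\otimes L^{-1})=\Ext^1(\cE,\cO_B).\]
By Example \ref{scroll}, there is a sequence \eqref{ext} on $S=B$ with $e(X(\cV))=e(X)$. Lemma \ref{unique} gives $X\cong X(\cV)$. If the sequence splits, then $e(X)=0$ and $X$ is the cone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
If $A$ is $\bbF_0$ or $\bbF_1$, the statement follows from Theorem B. Otherwise Theorem \ref{main} applies. A cone is smooth only if its base is a projective space, and a projective space has no fibration. So $X=X(\cV)$ with $\operatorname{rk}\cV\geq3$.

If $\bbP(\cV)\to X$ were not an isomorphism, it would have an exceptional divisor, because $X$ is smooth. This divisor would be disjoint from $A$. But it would meet some fibre of $\bbP(\cV)\to S$ in a set of positive dimension, and $A$ meets that fibre in a hyperplane. This is impossible. Hence $X=\bbP(\cV)$, and $\cV$ is ample.
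\end{proof}

The theorem also restricts smooth fibrations that are not fibre bundles.

\begin{cor}\label{vary}
Let $A$ be a smooth ample divisor in a projective manifold $X$, and let $p\colon A\to B$ be a smooth fibration of relative dimension $d\geq2$. Suppose that the fibres over some complete curve in $B$ are all isomorphic to a manifold $F$ with $\Aut^0(F)_{\rm lin}$ reductive. Then $F\cong\bbP^d$.
\end{cor}

\begin{proof}
Since $d\geq2$, the fibration $p$ extends to a morphism $X\to B$ \cite[Proposition III]{Som76}, which is smooth along $A$. Let $C$ be the normalization of the curve. Then $X\times_BC$ is smooth along $A_C=A\times_BC$. The normalization $X'$ of the component containing $A_C$ is an extension of $A_C$. It is not the cone, because a cone has Picard number one, whereas $X'$ maps onto $C$. The result follows from Remark \ref{auto} and Theorem \ref{main}.
\end{proof}

Finally, reductivity cannot be dropped.

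\begin{example}\label{grass}
The skew forms of rank two on $\bbC^5$ have codimension three in the projective space of all skew forms. So a general pencil consists of forms of rank four. These forms make up one orbit of $\mathrm{GL}_5$, and each defines a smooth hyperplane section $F$ of the Grassmannian $\mathrm{Gr}(2,5)$. The total space of the pencil is a divisor
\[A\subset X=\bbP^1\times\mathrm{Gr}(2,5)\]
of bidegree $(1,1)$. It is ample, and $A\to\bbP^1$ is a fibre bundle with fibre $F$. But $X$ is not a cone, and it is not a $\bbP^r$-bundle with $r\geq2$.
\end{example}

\end{document}
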